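\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{rem}[thm]{Remark}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\uX}{\mathfrak{u}_{X}}
\newcommand{\Sb}{\overline{S}}

\tikzset{over/.style={preaction={draw,white,line width=5pt}}}
\newcommand{\crA}[1]{\draw (1,#1) to[out=90,in=-90] (0,#1+1);
  \draw[over] (0,#1) to[out=90,in=-90] (1,#1+1);}
\newcommand{\crB}[1]{\draw (0,#1) to[out=90,in=-90] (1,#1+1);
  \draw[over] (1,#1) to[out=90,in=-90] (0,#1+1);}

\begin{document}

\title[Hopf Links and Unknotting Number]{Hopf Links, the Lee Spectral Sequence, and Unknotting Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

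\begin{abstract}
We give a short proof of the theorem of Alishahi and Dowlin that the order of $X$-torsion in the Lee homology of a knot $K$ is at most the unknotting number $u(K)$. The proof needs no crossing change maps: $u(K)$ saddle moves turn $K$ into a connected sum of Hopf links, whose Lee homology has no torsion. As in their work, the Knight Move Conjecture follows for $u(K)\le 2$.
\end{abstract}
\maketitle

\section{Introduction}

Khovanov homology $H_{Kh}(K)$, introduced in \cite{Kho00}, is a bigraded refinement of the Jones polynomial. Early computations with rational coefficients, which we use throughout, suggested that its generators pair off in a fixed pattern.

\begin{conj}[Knight Move Conjecture, \cite{Kho00}, \cite{BN02}]
For a knot $K$, there is a homogeneous basis of $H_{Kh}(K)$ made of one pair in bigradings $(0,s-1)$, $(0,s+1)$ for some $s$, and of pairs in bigradings of the form $(i,j)$, $(i+1,j+4)$.
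\end{conj}

Lee \cite{Lee05} constructed a spectral sequence starting at $E_1=H_{Kh}(K)$, and the conjecture holds for $K$ if $E_2=E_\infty$. This spectral sequence is governed by the torsion in a $\Q[X]$-module $H_{Lee}(K)$, on which Lee's deformation parameter $t$ acts as $X^2$. Let $\uX(K)$ be the least $n\ge 0$ such that $X^n$ kills the torsion. In this paper we give a new proof of the following theorem of Alishahi and Dowlin.

\begin{thm}[\cite{AD19}]\label{thm:main}
Every knot $K$ satisfies $\uX(K)\le u(K)$.
\end{thm}

The argument is as follows. If $u(K)=n$, then $n$ saddle moves turn $K$ into the link $L_n$ consisting of an unknot and $n$ of its meridians. Performing the saddles and then undoing them gives maps
\[
H_{Lee}(K)\xrightarrow{\quad S_*\quad}H_{Lee}(L_n)\xrightarrow{\quad \Sb_*\quad}H_{Lee}(K)
\]
whose composite is $\pm(2X)^n$. The middle group has no torsion, so this composite kills every torsion class.

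The proof in \cite{AD19} constructs two maps between the complexes of knots that differ by a crossing change, verifies that they are chain maps, computes their composites, and follows torsion orders along an unknotting sequence. Such maps also underlie the bounds of \cite{Ali19}, \cite{AE20}, \cite{ILM21} and \cite{LMZ24}. Here these steps are replaced by a picture and a dimension count, and the only maps used are the saddle maps that already define the differential. We keep one lemma used in \cite{AD19}, due to Hedden and Ni \cite{HN13}, and include its proof.

The ingredients are known. The saddle that changes a crossing at the cost of a meridian appears in the work of Alishahi and Eftekhary \cite[Section 2]{AE20}. The closest precedent is Alishahi's paper \cite[Sections 2 and 4]{Ali19} on Bar-Natan homology. She computes there the effect of a reversed saddle and of adding a meridian, and uses the same saddle to reinterpret her crossing change maps; see also \cite{ISST25} and \cite{CCKK25}. Bounding torsion by doing and undoing saddles is the method of Sarkar \cite{Sar20}, Juh\'asz, Miller and Zemke \cite{JMZ20}, and Zhuang \cite{Zhu22}. Their saddles end at a knot or an unlink, and at two saddles per crossing change this gives only the bound $2u(K)$, as remarked in \cite{JMZ20}. Our observation is that one can stop at $L_n$, which costs one saddle per crossing change and requires no map to or from the unknot.

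The two consequences drawn in \cite{AD19} follow.

\begin{thm}[\cite{AD19}]\label{thm:collapse}
For a nontrivial knot $K$ with $u(K)\le 2$, the Lee spectral sequence has $E_1\ne E_2=E_\infty$.
\end{thm}

\begin{cor}[\cite{AD19}]\label{cor:knight}
Knots of unknotting number at most two satisfy the Knight Move Conjecture.
\end{cor}

Manolescu and Marengon \cite{MM20} have since found a counterexample to the conjecture with unknotting number three.

\section{Background}

This section fixes notation and states the standard results that we quote.

\subsection{The Khovanov and Lee Complexes}
To a crossingless diagram associate the ring generated over $\Q[t]$ by one variable for each circle, subject to the square of each variable being $t$. For a point $p$ of the diagram, $X_p$ denotes the variable of the circle through $p$.

A \emph{saddle} takes place in a disc that meets the diagram in two disjoint arcs, and reconnects their four endpoints in the other planar way. Let $p$ and $q$ be diagonally opposite endpoints, so that they lie on different arcs both before and after the move. The saddle induces a map as follows.
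\begin{itemize}
\item If two circles merge, the map is the quotient by $X_p=X_q$.
\item If a circle splits, the source is the quotient of the target by $X_p=X_q$. The map lifts an element and multiplies it by $X_p+X_q$. The choice of lift does not matter, because $(X_p+X_q)(X_p-X_q)=0$.
\end{itemize}

For a link diagram $D$, the complex $C_{Lee}(D)$ is the direct sum of these rings over the cube of resolutions. Its differential $\delta$ is the usual signed sum of the saddle maps along the edges of the cube. Setting $t=0$ gives the Khovanov complex. The homologies $H_{Lee}$ and $H_{Kh}$ are link invariants \cite{Kho00}, \cite{BN05}, \cite{Kho06}. They are bigraded, with $\delta$ of bigrading $(1,0)$ and $t$ of bigrading $(0,-4)$. Orientations affect only an overall grading shift, so we will not track them.

A saddle on $D$ away from the crossings induces a chain map $S$. It commutes with $X_r$ for every point $r$ outside the interior of its disc. If $D^0$ and $D^1$ are the two resolutions of one crossing, then ordering that crossing first exhibits $C_{Lee}(D)$ as the cone of the saddle between them:
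\begin{equation}\label{eq:cone}
C_{Lee}(D)=C_{Lee}(D^0)\oplus C_{Lee}(D^1),\qquad \delta(a,b)=(\delta a,\,Sa-\delta b).
\end{equation}
At $t=0$, the long exact sequence of this cone gives
\begin{equation}\label{eq:skein}
\dim H_{Kh}(D)\le \dim H_{Kh}(D^0)+\dim H_{Kh}(D^1).
\end{equation}

For a knot $K$, let $X$ be multiplication by $X_r$ for a basepoint $r$. The resulting $\Q[X]$-module $H_{Lee}(K)$ is a knot invariant (see \cite{Kho03}, \cite{Kho06}, \cite[Section 5]{Sar20}). Since $X^2=t$, its $X$-torsion and its $t$-torsion coincide.

\subsection{The Lee Spectral Sequence}\label{sec:ss}
Setting $t=1$ gives a filtered complex, whose spectral sequence is the Lee spectral sequence. By the graded Smith normal form, $C_{Lee}(D)$ is a direct sum of complexes
\[
\Q[t]\qquad\text{and}\qquad \Q[t]\xrightarrow{\ t^k\ }\Q[t]\quad(k\ge 0).
\]
A summand of the first kind contributes one generator to $H_{Kh}$, which survives to $E_\infty$. A summand of the second kind contributes $\Q[t]/(t^k)$ to $H_{Lee}$. If $k\geq 1$, it also contributes two generators to $H_{Kh}$, in bigradings of the form $(i,j)$ and $(i+1,j+4k)$, which cancel on the page $E_k$.

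\begin{thm}[\cite{Lee05}, \cite{Ras10}]\label{thm:lee}
For a link with $\ell$ components, $\dim E_\infty=2^\ell$. For a knot, the two generators lie in bigradings $(0,s\pm1)$, where $s$ is the Rasmussen invariant.
\end{thm}

In particular, if a link $L$ with $\ell$ components has $\dim H_{Kh}(L)\le 2^\ell$, then no summand with $k\ge1$ can occur, and $H_{Lee}(L)$ is torsion-free.

\section{The Saddle Maps}

Write $\Sb$ for the map of the saddle that undoes a saddle $S$.

\begin{lem}\label{lem:tube}
If $p$ and $q$ are diagonally opposite endpoints of a saddle $S$, then $\Sb S=X_p+X_q$ and $S\Sb=X_p+X_q$.
\end{lem}

\begin{proof}
At each vertex of the cube, one of the two maps takes a quotient, and the other lifts and multiplies by $X_p+X_q$.
\end{proof}

\begin{lem}[\cite{HN13}]\label{lem:slide}
If $p$ and $q$ lie on one strand of $D$, on opposite sides of a single crossing, then $X_p=-X_q$ on $H_{Lee}(D)$.
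\end{lem}

\begin{proof}
Use \eqref{eq:cone} at this crossing and put $h(a,b)=(\Sb b,0)$. Then $(\delta h+h\delta)(a,b)=(\Sb Sa,\,S\Sb b)=(X_p+X_q)(a,b)$.
\end{proof}

Thus, on the homology of a knot diagram, every $X_p$ acts as $\pm X$.

\section{Unknotting Number and the Knight Move Conjecture}

By a \emph{meridian} in a diagram we mean a small circle that meets one edge twice, passing once over it and once under it.

\begin{lem}\label{lem:free}
Let $L_n$ be a diagram of the unknot with $n$ meridians added. Then $H_{Lee}(L_n)$ is torsion-free.
\end{lem}

\begin{proof}
Either resolution of a crossing on a meridian replaces that meridian by a kink, which a Reidemeister I move removes. By \eqref{eq:skein}, adding a meridian therefore at most doubles $\dim H_{Kh}$. Hence $\dim H_{Kh}(L_n)\le 2^{n+1}$. Since $L_n$ has $n+1$ components, the claim follows from Theorem \ref{thm:lee}.
\end{proof}

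\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\begin{scope}
  \crB{0}
  \draw (0,1)--(0,5);
  \draw (1,1)--(1,5);
  \node at (0.5,-0.6) {$U$};
\end{scope}
\draw[->,thin] (1.7,2.6)--node[above]{\small add a clasp}(4.1,2.6);
\begin{scope}[xshift=6cm]
  \crB{0}
  \draw (0,1)--(0,2);
  \draw (1,1)--(1,2);
  \crA{2}
  \crA{3}
  \draw (0,4)--(0,5);
  \draw (1,4)--(1,5);
  \draw[dashed,thin] (0,1.5) to[out=180,in=180] (0,4.5);
  \fill (0,1.5) circle (2.5pt) node[right]{$p$};
  \fill (0,4.5) circle (2.5pt) node[right]{$q$};
  \node at (0.5,-0.6) {$D$};
\end{scope}
\draw[->,thin] (7.8,2.6)--node[above]{\small saddle}(10.2,2.6);
\begin{scope}[xshift=12cm]
  \crB{0}
  \draw (1,1)--(1,2);
  \crA{2}
  \crA{3}
  \draw (1,4)--(1,5);
  \draw (0,4) arc (0:180:0.25) -- (-0.5,2) arc (180:360:0.25);
  \draw (0,1) to[out=90,in=-90] (-1,1.9) -- (-1,4.1) to[out=90,in=-90] (0,5);
  \node at (0.5,-0.6) {$L_n$};
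\end{scope}
\end{tikzpicture}
\caption{The clasp switches the crossing below it. The saddle along the dashed arc turns the clasp into a meridian. For a crossing of the other type, switch all crossings in the figure.}
\label{fig:clasp}
\end{figure}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $n=u(K)$, and choose a diagram $U$ of the unknot that becomes a diagram of $K$ when $n$ of its crossings are switched. View each of these crossings as a two-strand braid $\tau^{-1}$, and insert the clasp $\tau^2$ just above it, as in Figure \ref{fig:clasp}. Since $\tau^2\tau^{-1}=\tau$, the result $D$ is a diagram of $K$.

At the $i$th clasp, let $S_i$ be the saddle joining the two ends $p_i$ and $q_i$ of its left strand. These $n$ saddles turn $D$ into $U$ with $n$ meridians added, a diagram $L_n$ as in Lemma \ref{lem:free}. Put $S=S_n\cdots S_1$ and $\Sb=\Sb_1\cdots\Sb_n$. The saddles lie in disjoint discs, so Lemma \ref{lem:tube} gives
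\[
\Sb S=\prod_{i=1}^n\,(X_{p_i}+X_{q_i})\qquad\text{on } C_{Lee}(D).
\]
The strand from $p_i$ to $q_i$ passes through exactly two crossings. By Lemma \ref{lem:slide}, $X_{p_i}=X_{q_i}=\pm X$ on $H_{Lee}(D)$, and so $\Sb_*S_*=\pm(2X)^n$.

If $a\in H_{Lee}(D)$ is $t$-torsion, then so is $S_*a$, and $S_*a=0$ by Lemma \ref{lem:free}. Therefore $(2X)^na=\pm\Sb_*S_*a=0$, and $X^na=0$.
\end{proof}

It remains to read this bound in terms of the spectral sequence.

\begin{proof}[Proof of Theorem \ref{thm:collapse} and Corollary \ref{cor:knight}]
If $u(K)\le2$, then $t=X^2$ kills the torsion of $H_{Lee}(K)$. Every two-term summand in Section \ref{sec:ss} thus has $k\le1$, which gives $E_2=E_\infty$. The summands with $k=1$ supply the pairs in bigradings $(i,j)$, $(i+1,j+4)$, and Theorem \ref{thm:lee} supplies the remaining pair. This proves the corollary.

To see that $E_1\ne E_\infty$ for nontrivial $K$, we use unknot detection, as in \cite{AD19}. Kronheimer and Mrowka \cite{KM11} proved that a knot with one-dimensional reduced Khovanov homology over $\Q$ is the unknot. If $E_1=E_\infty$, then $H_{Lee}(K)$ is free of rank two over $\Q[t]$, hence isomorphic to $\Q[X]$. Multiplication by $X$ is injective on $C_{Lee}(D)$, and its cokernel is the reduced Khovanov complex. The long exact sequence shows that the reduced homology is $\Q[X]/(X)=\Q$, so $K$ is the unknot.
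\end{proof}

\begin{rem}
The same picture recovers the inequality $|\uX(K)-\uX(K')|\le1$ of \cite{AD19} for knots related by one crossing change. Replace $U$ by a diagram of $K'$, and put the basepoint on the encircled strand. Then multiplication by $2X$ on $H_{Lee}(K)$ factors through $H_{Lee}(K'\#L_1)$. The Lee complex of a connected sum is the tensor product of the two complexes over $\Q[X]$ \cite[Section 5]{Sar20}, and $H_{Lee}(L_1)\cong\Q[X]^2$ by Lemma \ref{lem:free} and Theorem \ref{thm:lee}. Hence $H_{Lee}(K'\#L_1)\cong H_{Lee}(K')^{\oplus2}$, and $\uX(K)\le\uX(K')+1$. The other inequality follows by symmetry.
\end{rem}

\end{document}
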